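# FPT algorithms for finding the tree-child hybridization number for sets of non-binary phylogenetic trees

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the task of combining $m$ rooted phylogenetic trees on the same $n$ leaves into a tree-child network with reticulation number at most $k$. This task was known to be fixed-parameter tractable in $k$ for binary trees, and the case of unbounded out-degree was left open. First, we settle that case with an algorithm that takes $O((36k)^{4k}\cdot n^2\cdot m)$ time on any set of trees. Next, we give an $O(64^k(k+1)^m\cdot \mathrm{poly}(n,m))$ time algorithm for binary trees, which is single-exponential whenever the number of trees is fixed. Finally, we prove that under the Exponential Time Hypothesis no algorithm runs in $2^{o(k\log k)}\cdot\mathrm{poly}(n,m)$ time, even on binary trees. The exponent of the first algorithm is therefore optimal up to a constant factor.

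## 1 Introduction

Different genes of the same species often support different evolutionary trees. One cause is reticulation, such as hybridization or horizontal gene transfer, in which a lineage inherits material from several ancestors. A history with such events is modelled by a phylogenetic network. A parsimonious explanation of the data is a network that displays every gene tree and has as few reticulations as possible.

Finding such a network is NP-hard already for two binary trees [2], so the number $k$ of reticulations is commonly taken as a parameter. Two binary trees can be handled in $O(3.18^k n)$ time [14], and three in $c^k\cdot\mathrm{poly}(n)$ time for a very large constant $c$ [12]. More generally, the problem is fixed-parameter tractable (FPT) if the number of trees or their out-degree is bounded [13].

For larger sets of trees, much of the work has turned to *tree-child* networks [5]. Every set of trees is displayed by such a network. Linz and Semple [7] characterized the smallest one by cherry picking sequences, for binary and non-binary trees alike. Van Iersel, Janssen, Jones, Murakami and Zeh [11] turned this characterization into an $O((8k)^k\cdot\mathrm{poly}(n,m))$ time algorithm for $m$ binary trees with $n$ leaves. They asked whether it can be extended to trees of unbounded out-degree.

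That question matters because poorly supported branches of gene trees are routinely contracted. There are heuristics for the resulting inputs [1], and one can test in polynomial time whether a given tree-child network displays a given non-binary tree [10]. To our knowledge, however, no FPT algorithm for constructing an optimal network was known. In this paper we give one. It runs in $O((36k)^{4k}\cdot n^2\cdot m)$ time and restricts neither the number of trees nor their out-degrees.

Our starting point is the algorithm of Borst, van Iersel, Jones and Kelk [3] for *temporal* networks. Their idea is to leave the order of picking undecided. A constraint set records which of two leaves must go first, and the search is bounded by a measure that combines the constraints with the remaining budget. Their extension beyond temporal networks needs binary trees and uses the branching of [11] for each non-temporal step. We put constraints to a further use: they let us pick a leaf before knowing which leaves have to be picked ahead of it.

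We also determine when a factor $k^{\Theta(k)}$ is needed. Branching on constraints gives an $O(64^k(k+1)^m\cdot\mathrm{poly}(n,m))$ time algorithm for binary trees. This improves the dependence on $k$ in [11] to a single exponential for every fixed $m$. For unbounded $m$, we show that the Exponential Time Hypothesis (ETH) rules out such an improvement.

Section 2 fixes notation and describes tree-child networks by words. Section 3 contains the algorithm for non-binary trees, with its correctness proof and running time. Section 4 treats few binary trees, Section 5 proves the lower bound, and Section 6 lists open questions.

## 2 Preliminaries

### 2.1 Trees

A *tree* on $X$ is a rooted tree with leaf set $X$ in which every non-leaf vertex has at least two children. It is *binary* if every such vertex has exactly two. The *cluster* $L(v)$ of a vertex $v$ is the set of leaves below $v$. Leaves with the same parent are *siblings*. A *cherry* is the set of children of a vertex whose children are all leaves, so it may have more than two elements.

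The *restriction* of a tree to $Y\subseteq X$ is the tree whose clusters are the non-empty sets $L(v)\cap Y$. Deleting leaves means restricting to the other leaves. Throughout, $T$ is the input set of $m$ trees on $X$, and $n=|X|\ge 2$.

### 2.2 Tree-child networks

A *network* on $X$ is a directed acyclic graph with a single root, of out-degree two, in which every other vertex is one of the following:

1. a *leaf*, of in-degree one and out-degree zero, the set of leaves being $X$;
2. a *tree vertex*, of in-degree one and out-degree two;
3. a *reticulation*, of in-degree at least two and out-degree one.

Arcs entering a reticulation are *reticulation arcs*, and all others are *tree arcs*. A network is *tree-child* if every non-leaf vertex has an outgoing tree arc. As in [7, 11], nothing is lost by requiring out-degree two.

The *reticulation number* $r(\mathcal N)$ is the sum of $d^-(v)-1$ over all reticulations $v$, where $d^-(v)$ is the in-degree. If $r(\mathcal N)\le k$, then $\mathcal N$ has at most $k$ reticulations and at most $2k$ reticulation arcs.

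A *switching* of $\mathcal N$ is obtained by deleting all but one incoming arc at each reticulation. The network *displays* a tree $\mathcal T$ if, in some switching, every cluster of $\mathcal T$ is the set of leaves below a vertex. This is the usual requirement that a binary refinement of $\mathcal T$ is embedded in $\mathcal N$. Let $h_{tc}(T)$ be the least reticulation number of a tree-child network that displays all trees in $T$.

> **Tree-child hybridization**
> **Instance:** A set $T$ of trees on $X$ and an integer $k\ge1$.
> **Question:** Is $h_{tc}(T)\le k$?

### 2.3 Picking schemes

We use the tree-child sequences of [7] with their pairs $(x,y)$ grouped by the second element. For binary trees these groups are the lineage taxon strings of Zhang, Abhari, Colijn and Wu [15]. Related encodings of non-binary trees appear in [10].

**Definition 2.1.** A *scheme* on $X$ consists of a linear order $<$ on $X$ and, for each $y\in X$, a word $W_y$ whose letters are leaves smaller than $y$. Its *length* is $\sum_y|W_y|$.

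Fix such an order and a tree, and write $\max(v)$ for the largest leaf in $L(v)$. A leaf $y$ *arrives at* $v$ if $y=\max(u)$ for a child $u$ of $v$. The vertices at which $y$ arrives form a path whose lowest vertex is the parent of $y$. For a leaf $x$ other than the largest, the *home* $h(x)$ is the lowest ancestor $v$ of $x$ with $\max(v)>x$.

**Definition 2.2.** A scheme *reduces* a tree if each leaf $x$ other than the largest can be assigned an occurrence of $x$ in some word $W_y$ so that the following hold. We call $y$ the *target* of $x$.

- **(R1)** The target of $x$ arrives at $h(x)$.
- **(R2)** If $x$ and $x'$ have the same target and $h(x)$ is a proper descendant of $h(x')$, then the occurrence assigned to $x$ precedes the one assigned to $x'$.

The next theorem restates the characterizations of [7, 15]. We include a proof for this formulation.

**Theorem 2.3.** *The minimum length of a scheme that reduces every tree in $T$ is $h_{tc}(T)+n-1$. A corresponding network can be built from the scheme in polynomial time.*

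*Proof.* Take such a scheme, with largest leaf $\omega$. For each $y$, create a directed path $P_y$ that starts at a new vertex $r_y$, has one vertex for each position of $W_y$ (last position first), and ends at $y$. For each occurrence of a letter $x$, add an arc from its vertex to $r_x$. These arcs lead to paths of smaller leaves, so the graph is acyclic. Every $x\ne\omega$ occurs in some word, so $r_\omega$ is the only source. Delete $r_\omega$ and suppress every $r_x$ of in-degree one. The arcs along the paths show that the result is tree-child. Its reticulation number is the length minus $n-1$.

For a tree $\mathcal T\in T$, keep the arcs of the assigned occurrences. Let $v$ be a non-leaf vertex of $\mathcal T$ and let $y=\max(v)$. Each $x\in L(v)\setminus\{y\}$ has its home at or below $v$, so its target lies in $L(v)$. Following targets from $x$ therefore leads to $y$. If $x\notin L(v)$ has a target in $L(v)$, then $h(x)$ is a proper ancestor of $v$, and by (R1) that target is $y$. By (R2), the occurrence of such an $x$ comes after all occurrences in $W_y$ assigned to leaves of $L(v)$. Hence the vertex of the last of those occurrences has exactly $L(v)$ below it in the switching.

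Conversely, let a tree-child network $\mathcal N$ display $T$. Choose an outgoing tree arc at every non-leaf vertex. The chosen arcs partition the vertices into paths $P_y$, one ending at each leaf $y$. Every other arc enters the first vertex of a path. Order $X$ so that $x<y$ whenever the first vertex of $P_x$ is a proper descendant of the first vertex of $P_y$. Let $W_y$ list, from bottom to top, the leaves whose paths are entered by the arcs leaving $P_y$. This scheme has length $r(\mathcal N)+n-1$.

Fix a switching that displays $\mathcal T\in T$. For each leaf $x$ other than the largest, let $a_x$ be the tail of the kept arc into $P_x$, and assign the corresponding occurrence to $x$. The largest leaf below any vertex of $P_x$ is $x$. So a cluster of $\mathcal T$ that contains $x$ and a larger leaf contains all leaves below $a_x$ in the switching.

Let $a_x$ lie on $P_y$. Then $y\in L(h(x))$; let $u$ be the child of $h(x)$ with $y\in L(u)$. If $\max(u)>y$, then $L(u)$ contains all leaves below $a_y$, including $x$, which contradicts the choice of $h(x)$. This proves (R1). If $a_{x'}$ lies below $a_x$ on $P_y$, then $L(h(x))$ contains both $x'$ and $y$, so $h(x')$ is at or below $h(x)$. This proves (R2). ∎

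## 3 Algorithm for constructing tree-child networks from non-binary trees

In a tree-child sequence, a leaf $x$ may be picked only after every leaf that has $x$ as its target. If $x$ lies in a large multifurcation, there are too many candidates for these earlier leaves to branch on. We therefore pick $x$ without waiting for them. We only *mark* $x$ and leave it in the tree, so that a sibling can still be attached to it later. A constraint set ensures that the picks can be put in a valid order at the end.

**Definition 3.1.** A *state* $S$ consists of

- a set $Y\subseteq X$;
- for each input tree, a restriction of it to a subset of $Y$, in which some leaves may be *marked*;
- an acyclic set $C\subseteq Y\times Y$ of *constraints*.

A leaf of $Y$ is *constrained* if it is the first element of a constraint, and *free* otherwise. We require the following.

- **(S1)** Every free leaf is an unmarked leaf of every tree. Every constrained leaf is missing from at least one tree.
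- **(S2)** If $x$ is marked in a tree, then $(x,y)\in C$ for some leaf $y$ that is a sibling of $x$ in that tree.

A leaf is *active* if it is an unmarked leaf of at least one tree. We write $a(S)$ for the number of active leaves.

**Definition 3.2.** A *solution* of $S$ is a scheme on $Y$ that has $x<y$ for all $(x,y)\in C$ and reduces every tree of $S$, where marked leaves are not assigned an occurrence. Its *weight* is its length minus $(a(S)-1)$.

The largest leaf of a solution is free, so it is the largest leaf of every tree. Every other active leaf occurs in some word, so weights are non-negative. By (S2), the largest leaf of each cherry is unmarked.

The *initial state* consists of $X$, the input trees without marks, and $C=\emptyset$. By Theorem 2.3, the minimum weight of its solutions is $h_{tc}(T)$.

Two operations are applied without branching.

- **Collapse.** If a cherry has exactly one unmarked leaf, delete its other leaves from that tree.
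- **Merge.** If free leaves $x\neq y$ are siblings in every tree, delete $x$ from $Y$ and from all trees. Replace each constraint $(w,x)$ by $(w,y)$.

A state is *reduced* if neither operation applies.

**Lemma 3.3.** *A collapse leaves the solutions and their weights unchanged. A merge leaves the minimum weight of a solution unchanged. Both operations turn states into states.*

*Proof.* Conditions (S1) and (S2) are preserved directly. A merge creates no cycle in $C$, because $y$ is free.

Consider a collapse. By (S2), the unmarked leaf is the largest leaf of the cherry in every order that respects $C$. So no unmarked leaf has its home at the parent of the cherry, and the deleted leaves arrive nowhere else. All other homes and arrivals stay the same, as do the active leaves. This argument does not use (S1).

Now consider a merge, which lowers $a(S)$ by one. Take a solution of the old state. Exchanging the roles of $x$ and $y$ gives the same new state up to renaming, so we may assume $x<y$. In each tree, $x$ then arrives only at the common parent $p$ of $x$ and $y$. Every leaf with target $x$ thus has home $p$.

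Replace $W_y$ by the concatenation $W_xW_y$ and erase all occurrences of $x$. The leaves that had target $x$ now have target $y$. Conditions (R1) and (R2) hold because $p$ is the lowest vertex at which $y$ arrives. (If $p$ disappears, it was the home of no remaining leaf.) The new constraints are respected because $w<x<y$. The length drops by at least one.

Conversely, take a solution of the new state. Insert $x$ directly before $y$ in the order, let $W_x$ be empty, and put $x$ at the front of $W_y$. This is a solution of the old state, and it is one letter longer. ∎

The algorithm branches on ways of resolving an entire cherry. A similar step is used for two non-binary trees in [3].

**Definition 3.4.** Let $S$ be reduced, and let $Q$ be a cherry of one of its trees with $b+1$ unmarked leaves. A *batch* for $Q$ is a set
$$B=\{(x_1,y_1),\dots,(x_b,y_b)\}$$
in which $x_1,\dots,x_b$ are distinct unmarked leaves of $Q$, each $y_i$ lies in $Q$, and $C\cup B$ is acyclic.

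To obtain $S/B$, mark each $x_i$ in every tree in which it is a sibling of $y_i$, and add $B$ to $C$. Then collapse as long as possible. The *cost* $c(B)$ is the number of leaves $x_i$ that are active in $S/B$.

Since $S$ is reduced, $b\ge1$. The cherry $Q$ collapses, so all the $x_i$ disappear from one tree and $S/B$ is again a state. Note that
$$a(S/B)=a(S)-b+c(B). \tag{1}$$

**Example 3.5.** Take the trees $(((a,b),c),w)$, $(((a,w),c),b)$ and $((a,b,w),c)$. The batch $\{(a,b)\}$ removes $a$ from the first tree and marks it in the third. The batch $\{(w,a)\}$ then removes $w$ from the second tree. It also resolves the cherry of the third tree, because $a$ is still present there. The constraints place $w$ before $a$, although $a$ was picked first.

The next two lemmas show that branching on batches is exact.

**Lemma 3.6.** *If $S/B$ has a solution of weight $w$, then $S$ has a solution of weight $w+c(B)$.*

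*Proof.* By Lemma 3.3 we can undo the collapses. Put each $x_i$ at the front of $W_{y_i}$, which is allowed because $x_i<y_i$. In each tree in which $x_i$ was newly marked, assign this occurrence to it. Its home there is the common parent of $x_i$ and $y_i$, which is the lowest vertex at which $y_i$ arrives. So (R1) and (R2) hold. The length grows by $b$, and (1) gives the weight. ∎

**Lemma 3.7.** *Let $S$ be reduced with $a(S)\ge2$. If $S$ has a solution of weight $w$, then there is a batch $B$ such that $S/B$ has a solution of weight $w-c(B)$.*

*Proof.* Fix the solution and an assignment of occurrences for each tree. Some tree has two leaves, and hence a cherry. For each cherry $Q$ of each tree, let $y(Q)$ be its largest leaf. Let $t(Q)$ be the last position of $W_{y(Q)}$ that this tree assigns to a leaf of $Q$, or $0$ if there is none. Choose $Q$ so that $(y(Q),t(Q))$ is lexicographically smallest, and put $y=y(Q)$. Every non-leaf vertex has a cherry below it, so
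$$\max(v)\ge y\quad\text{for every non-leaf vertex } v \text{ of every tree.} \tag{2}$$

Let $x_1,\dots,x_b$ be the unmarked leaves of $Q$ other than $y$. Let $o_i$ and $y_i$ be the occurrence and the target of $x_i$ in the tree of $Q$. By (R1), $y_i\in Q$. The pairs $(x_i,y_i)$ and all constraints are increasing in the order of the solution, so these pairs form a batch $B$.

We claim that $x_i$ and $y_i$ are siblings in every tree that assigns $o_i$ to $x_i$. Consider such a tree. Since $x_i<y$, inequality (2) shows that the home of $x_i$ is its parent $p$. By (R1), $y_i=\max(u)$ for a child $u$ of $p$.

Suppose that $u$ is not a leaf. Then (2) and $y_i\le y$ give $y_i=y$. A cherry $Q'$ below $u$ has $y(Q')\le y$, so $y(Q')=y$. The other leaves of $Q'$ have their home strictly below $p$. By (R2), $t(Q')$ is smaller than the position of $o_i$, which is at most $t(Q)$. This contradicts the choice of $Q$. So $u=y_i$, and the claim holds.

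Consequently, applying $B$ marks $x_i$ in every tree that used $o_i$. Erasing $o_1,\dots,o_b$ from the words thus gives a scheme that reduces the newly marked trees and respects $C\cup B$. By Lemma 3.3 it is a solution of $S/B$, and by (1) its weight is $w-c(B)$. ∎

A batch can have cost zero, so the budget alone does not bound the search. In the spirit of [3], we use a measure that also takes the constraints into account.

**Definition 3.8.** Let $\mu(S,k)$ be $2k$ plus the number of active constrained leaves of $S$.

**Lemma 3.9.** *Let $B$ be a batch of a reduced state $S$. Then $S/B$ has at most $c(B)$ more constrained leaves than $S$, and*
$$\mu(S/B,\,k-c(B))\le\mu(S,k)-|B|.$$

*Proof.* We first show that a free leaf $x_i$ stays active. Otherwise $y_i$ is a sibling of $x_i$ in every tree. Then $y_i$ is present in every tree, so it is free by (S1). A merge would then apply to $S$, a contradiction.

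Hence each newly constrained leaf contributes one to $c(B)$. A free $x_i$ changes the measure by $-2+1$. A constrained $x_i$ changes it by $-2$ if it stays active, and by $-1$ otherwise. ∎

Let $K$ be the bound given in the input, and let $Z_b(S)$ be the set of leaves that lie in a cherry with at most $b+1$ unmarked leaves, in some tree of $S$. Algorithm 1 is started on the initial state with $k=K$.

**Algorithm 1**

```
procedure CherryPicking(S, k)
1   collapse and merge until S is reduced
2   if a(S) = 1 then return true
3   if |Z_b(S)| > 9Kb for some b in {1,...,K} then return false
4   for each batch B of S with c(B) <= k do
5       if CherryPicking(S/B, k - c(B)) then return true
6   return false
```

Collapses and merges change neither the measure nor the set of constrained leaves. By Lemma 3.9, every call therefore has $0\le\mu(S,k)\le2K$ and at most $K-k$ constrained leaves.

### 3.1 Proof of correctness

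It remains to justify line 3. Piovesan and Kelk [9] bound the number of leaves that are minimal in a cluster order. We need a similar bound for the lowest $b+1$ levels of that order, in the presence of constrained leaves.

**Lemma 3.10.** *Suppose that $h_{tc}(T)\le K$, and let $S$ be a reduced state with at most $K$ constrained leaves. Then $|Z_b(S)|\le9Kb$ for all $b\ge1$.*

*Proof.* Let $\mathcal N$ be a tree-child network with $r(\mathcal N)\le K$ that displays the input trees. Redirect each reticulation arc to a new leaf, called a *stub*. This gives a forest with at most $K+1$ trees. Restrict these trees to the stubs and the leaves of $Y$, and call the resulting binary forest $F$. A *token* is a stub or a constrained leaf, so there are at most $3K$ tokens.

*Claim.* Let $z$ be a free leaf with parent $p$ in $F$, and let $z'\neq z$ be a free leaf below $p$ in $F$. Then $z'$ is below the parent of $z$ in every tree of $S$.

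Let $q$ be the child of $p$ in $\mathcal N$ on the tree path to $z$. No stub and no other leaf of $Y$ lies below $q$ in the forest. So no reticulation is reachable from $q$, and $z$ is the only leaf of $Y$ below $q$ in $\mathcal N$. In any switching, a vertex above both $z$ and another leaf of $Y$ is therefore at or above $p$. It is then also above $z'$, because switchings keep all tree arcs. Now take a tree of $S$. The cluster of the parent of $z$ contains $z$ and another leaf of $Y$, and it is the restriction of a cluster of a switching. As $z'$ is a leaf of this tree, the cluster contains $z'$. This proves the claim.

By the claim, two free leaves that are siblings in $F$ would be siblings in every tree. This is impossible because $S$ is reduced. Every non-leaf vertex of $F$ has two sibling leaves below it, and thus has a token below it.

For a free leaf $z$ with a parent in $F$, let $d(z)$ be the number of free leaves below that parent. If $z\ne z'$ and $d(z)=d(z')$, then the two parents are distinct and neither is an ancestor of the other. They have disjoint sets of tokens below them, so each value of $d$ is taken at most $3K$ times.

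Free leaves are unmarked, so the claim gives $d(z)\le b+1$ whenever $z\in Z_b(S)$. At most $K+1$ free leaves have no parent in $F$, and at most $K$ leaves are constrained. Hence
$$|Z_b(S)|\le3K(b+1)+2K+1\le9Kb. \qquad ∎$$

**Lemma 3.11.** *Algorithm 1 returns true if and only if $h_{tc}(T)\le K$.*

*Proof.* If $a(S)=1$, then any order respecting $C$, together with empty words, is a solution of weight zero. By Lemmas 3.3 and 3.6 and induction on $\mu$, a call returns true only if its state has a solution of weight at most $k$.

Conversely, suppose that $h_{tc}(T)\le K$. By Lemma 3.10, no call returns on line 3. We show by induction on $\mu$ that a call returns true if its state has a solution of weight $w\le k$. By Lemma 3.3 we may assume that the state is reduced, and by line 2 that $a(S)\ge2$. Lemma 3.7 gives a batch $B$ such that $S/B$ has a solution of weight $w-c(B)$. Weights are non-negative, so $c(B)\le k$ and $B$ is tried on line 4. By Lemma 3.9 the induction hypothesis applies to that subcall. ∎

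### 3.2 Runtime analysis

A batch of size $b$ lowers the measure by at least $b$. So it suffices to show that there are only $K^{O(b)}$ batches of that size. Put $\beta=648K^2$.

**Lemma 3.12.** *On line 4, every batch of cost at most $k$ has size at most $\min\{K,\mu(S,k)\}$. Those of size $b$ are contained in a list of at most $\beta^b$ sets of pairs, which can be generated in $O(n^2m)$ time per entry.*

*Proof.* After such a batch the measure is non-negative and at most $K$ leaves are constrained. This gives the bound on the size.

All leaves of the batch lie in $Z_b(S)$. So the set $\{x_1,\dots,x_b\}$ can be chosen in at most $\binom{9Kb}{b}\le(9eK)^b$ ways. Let $D$ be this set together with the constrained leaves of $S$. We may assume $|D|\le K$.

At most one leaf of the cherry lies outside $D$, namely its remaining unmarked leaf. There are at most $K^b$ choices of $y_1,\dots,y_b$ within $D$. To obtain the other choices, select an index $i$ with $y_i\notin D$, then $y_i\in Z_b(S)$, and then the other targets from $D\cup\{y_i\}$. Since $b\le K$, this can be done in at most
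$$b\cdot9Kb\cdot(K+1)^{b-1}\le9eb^2K^b$$
ways. As $1+9eb^2\le26^b$, the list has at most $(9e\cdot26K^2)^b\le\beta^b$ entries. ∎

**Lemma 3.13.** *Algorithm 1 runs in $O((36K)^{4K}\cdot n^2\cdot m)$ time.*

*Proof.* A mergeable pair can be found in $O(nm)$ time by radix sorting the free leaves by their vectors of parents. So lines 1–3 take $O(n^2m)$ time. The same time suffices to test whether a list entry is a batch and to apply it.

Let $f(\mu)$ be one plus the largest number of entries examined by a call of measure at most $\mu$ and all its subcalls. By Lemmas 3.9 and 3.12,
$$f(\mu)\le1+\sum_{b=1}^{\mu}\beta^bf(\mu-b).$$
Induction gives
$$f(\mu)\le1+(2\beta)^\mu(1-2^{-\mu})\le(2\beta)^\mu.$$
The first call has measure $2K$, and $(2\beta)^{2K}=(36K)^{4K}$. ∎

**Theorem 3.14.** *Tree-child hybridization can be decided in $O((36k)^{4k}\cdot n^2\cdot m)$ time for every set of $m$ trees on $n$ leaves, whatever their out-degrees. If the answer is yes, a network can be constructed in polynomial additional time.*

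*Proof.* Combine Lemmas 3.11 and 3.13. Along the successful branch, the proofs of Lemmas 3.3 and 3.6 turn the final solution into a solution of the initial state. Theorem 2.3 turns that solution into a network. ∎

## 4 Constructing tree-child networks from few binary trees

In this section all input trees are binary. As in [3], we branch on constraints attached to cherries and postpone other decisions about order. Here the postponed decisions are made at the end, by dynamic programming.

Suppose that $h_{tc}(T)\le k$. Fix an optimal network $\mathcal N$ and, for each tree, a switching that displays it. We identify the non-leaf vertices of the tree with the vertices that have two children in this switching.

The *block* of a vertex of $\mathcal N$ is the set of leaves reachable from it by tree arcs. The blocks of the root and of the reticulations are the *components*, and they partition $X$. The vertices with block $Y$ form a path $P_Y$. Its lowest vertex is a leaf or has two outgoing tree arcs, so it is a vertex of every input tree.

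Let $v$ be a vertex of an input tree whose children have blocks $Y$ and $Z$. On the way from a child of $v$ in $\mathcal N$ down to the next vertex of the tree, the block does not change. So the pair $\{Y,Z\}$ has one of three *types*:

- $Y$ and $Z$ are *joined*: both arcs leaving $v$ are tree arcs, and $v$ has block $Y\cup Z$.
- $Z$ *hangs on* $Y$: $v$ has block $Y$ and has an arc to the reticulation with block $Z$.
- $Y$ hangs on $Z$.

The type does not depend on the tree. Indeed, joined blocks lie in the same component. If $Z$ hangs on $Y$, then the reticulation of $Z$ is a proper descendant of the top vertex of the component containing $Y$.

Let $w_Y(\mathcal T)$ be the word listing, from bottom to top, the components that hang on $Y$ in $\mathcal T$.

**Lemma 4.1.** *Given the block of every vertex of every input tree, an optimal network can be constructed in $O((k+1)^m\cdot\mathrm{poly}(n,m))$ time.*

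*Proof.* The blocks determine $\mathcal N$, except for the reticulation arcs leaving each path $P_Y$. Read from bottom to top, those arcs spell a common supersequence of the words $w_Y(\mathcal T)$. Replace it by a shortest common supersequence, and suppress any reticulation of in-degree one.

No new pair of components is connected by an arc, so the graph is acyclic. It is tree-child, and its reticulation number has not increased. It displays $\mathcal T$ if we keep the arcs of a subsequence $w_Y(\mathcal T)$ on every path.

Each $w_Y(\mathcal T)$ consists of distinct components of reticulations, so it has length at most $k$. The standard dynamic program over tuples of prefixes thus has at most $(k+1)^m$ entries. ∎

To find the blocks, we label the trees from the leaves upwards. Initially each leaf $x$ has label $\{x\}$. A pair $\{Y,Z\}$ is *exposed* in a tree if $Y$ and $Z$ label the two children of an unlabelled vertex. A constraint set $C$, initially empty, records the types guessed so far.

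**Algorithm 2.** While some vertex is unlabelled, apply the first applicable rule.

1. If $\{Y,Z\}$ is exposed in a tree and $C$ records that $Z$ hangs on $Y$, give the parent the label $Y$.
2. Suppose that $\{Y,Z\}$ is exposed in every tree. Suppose also that $C$ records the pair as joined, or that $C$ records nothing as hanging on $Y$ or on $Z$. Then give all $m$ parents the label $Y\cup Z$.
3. Choose an exposed pair with no recorded type, and branch on its three types.

A branch is abandoned if no rule applies, or if it would record more than $2k$ joined pairs or more than $2k$ hanging pairs.

**Lemma 4.2.** *The branch that always guesses the true type labels every vertex with its block.*

*Proof.* We first show by induction that all labels are correct. The only case in doubt is rule 2 when nothing is recorded as hanging on $Y$ or $Z$. Suppose that in this case $Z$ hangs on $Y$; the other direction is symmetric. Rule 1 has never assigned the label $Y$, so in every tree the child labelled $Y$ is the lowest vertex of $P_Y$. Hence every $w_Y(\mathcal T)$ starts with $Z$. We can then delete all arcs into the reticulation of $Z$ except the lowest one from $P_Y$. After suppressing vertices, we have a tree-child network that displays $T$ and has a smaller reticulation number. This contradicts optimality.

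Next, some rule always applies. Choose a vertex $v$ of $\mathcal N$ that is an unlabelled vertex of some tree and has no proper descendant with this property. If $v$ is the tail of a reticulation arc, its pair is exposed in that tree, and rule 1 or 3 is available. Otherwise $v$ is a vertex of every tree. It is unlabelled in all of them, because rule 2 labels it in all trees at once. Its pair is then exposed in every tree, and rule 2 or 3 is available.

Finally, we count the records. Distinct hanging pairs correspond to distinct reticulation arcs, so there are at most $2k$ of them. Now let $\{Y,Z\}$ be a joined pair such that no reticulation arc leaves $P_Y$ or $P_Z$. Both paths are then single vertices, each labelled in all trees at once. So the pair becomes exposed in all trees simultaneously, and rule 2 handles it without branching. Every recorded joined pair can therefore be charged to a reticulation arc leaving one of its two paths. A block is joined with at most one other block, so there are at most $2k$ such pairs. ∎

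**Theorem 4.3.** *For binary trees, Tree-child hybridization can be solved in $O(64^k(k+1)^m\cdot\mathrm{poly}(n,m))$ time.*

*Proof.* Each branch of Algorithm 2 can be padded to a sequence of exactly $2k$ joined and $2k$ hanging guesses. So there are at most $\binom{4k}{2k}2^{2k}\le64^k$ branches.

On each completed branch whose words have length at most $k$, run the construction of Lemma 4.1. Accept if the result is a tree-child network with reticulation number at most $k$ in which the intended switchings display the trees. This can be checked in polynomial time. By Lemma 4.2, some branch is accepted when $h_{tc}(T)\le k$. ∎

## 5 A lower bound for many binary trees

In $\kappa\times\kappa$ Clique we are given a graph on $[\kappa]\times[\kappa]$, where $[\kappa]=\{1,\dots,\kappa\}$. The question is whether it has a clique with one vertex in each row. Lokshtanov, Marx and Saurabh [8] proved that this problem has no $2^{o(\kappa\log\kappa)}$ time algorithm unless ETH fails.

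We reduce it to a supersequence problem and then to trees. The first step passes through ordering constraints, as in Kim and Gonçalves [6]. A word is *simple* if no letter occurs in it twice.

**Lemma 5.1.** *From an instance of $\kappa\times\kappa$ Clique one can compute, in polynomial time, an integer $L=O(\kappa)$ and a set of simple words over $O(\kappa)$ letters. The words have a common supersequence of length at most $L$ if and only if the clique exists.*

*Proof.* Let $V=\{x_1,\dots,x_\kappa,f_0,\dots,f_\kappa\}$ and $\nu=|V|$. We impose clauses on a linear order $\prec$ of $V$. Require $f_{p-1}\prec f_p$, $f_0\prec x_i$ and $x_i\prec f_\kappa$ for all $p,i\in[\kappa]$. For all non-adjacent vertices $(i,p)$ and $(j,q)$ with $i\ne j$, require
$$x_i\prec f_{p-1}\ \lor\ f_p\prec x_i\ \lor\ x_j\prec f_{q-1}\ \lor\ f_q\prec x_j.$$
Placing $x_i$ between $f_{p-1}$ and $f_p$ selects the vertex $(i,p)$. So the clauses are satisfiable exactly when the clique exists. By repeating comparisons, we write each clause as $\bigvee_{j=1}^4 a_j\prec b_j$.

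Let $\Sigma$ contain four copies $a^1,\dots,a^4$ of each $a\in V$. Let $D_1,D_2,D_3$ be simple words on disjoint sets of $M=16\nu+1$ new letters each, and let $D_0$ and $D_4$ be empty. Put $L=16\nu+3M$ and take the following words:

- (a) $D_{j-1}\,\sigma\,D_j$, for all $\sigma\in\Sigma$ and $j\in[4]$;
- (b) $D_{j-1}\,a^jb^j\,b^{j+1}a^{j+1}\,D_{j+1}$, for all distinct $a,b\in V$ and $j\in[3]$;
- (c) $a_1^1b_1^1\,a_2^2b_2^2\,a_3^3b_3^3\,a_4^4b_4^4$, for each clause.

Suppose that $\prec$ satisfies the clauses. Let $U$ list the first copies in the order $\prec$, then the second, third and fourth copies in the same way. We show that $UD_1UD_2UD_3U$, which has length $L$, contains all the words.

This is clear for (a). For (b), one of $a\prec b$ and $b\prec a$ holds. Cut the four middle letters inside the pair that is out of order; both pieces are subsequences of $U$. For (c), choose a comparison that holds and cut inside each of the other three pairs. The four pieces are subsequences of $U$.

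Conversely, take a common supersequence of length at most $L$. Each of $D_1,D_2,D_3$ has a letter that occurs in it exactly once, since otherwise its length is at least $4M>L$. By (a), these three letters appear in the order $D_1,D_2,D_3$. They cut the supersequence into four parts, each containing all of $\Sigma$. As $L=4|\Sigma|+3M$, each letter of $\Sigma$ occurs exactly once in each part.

Write $a\prec_jb$ if $a^j$ precedes $b^j$ in part $j$. If this fails, then a subsequence $a^jb^j$ that starts in part $j$ or later must end after part $j$.

The middle letters of a word (b) lie in parts $j$ and $j+1$. Hence $a\prec_jb$ or $b\prec_{j+1}a$ for all distinct $a,b$, and so the four orders coincide. If this common order violated a clause, then by induction on $j$ the letter $b_j^j$ of its word (c) would lie after part $j$. For $j=4$ that is impossible. ∎

The second step is due to Bulteau and Zhang [4], who used it to prove NP-hardness. We give a short proof in terms of schemes.

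**Lemma 5.2 (after [4]).** *Given simple words over an alphabet $\Gamma$ and an integer $L$, one can compute binary trees $T$ with $O(L+|\Gamma|)$ leaves, in time polynomial in $L$ and the input size. These trees have $h_{tc}(T)\le L$ if and only if the words have a common supersequence of length at most $L$.*

*Proof.* Add the empty word to the set. Let $E$ be a simple word of $L+|\Gamma|+1$ new letters, and put $q=|E|+|\Gamma|$. Replace each word $w$ by the permutation $wE\bar w$, where $\bar w$ lists the letters of $\Gamma$ missing from $w$ in a fixed order.

A common supersequence of the words of length at most $L$ gives one of the permutations of length at most $L+q$: append $E$ and then $\Gamma$. Conversely, consider a common supersequence of the permutations of length at most $L+q<2|E|$. Some letter of $E$ occurs in it only once, and all of $\Gamma$ occurs after that letter. So at most $L$ letters of $\Gamma$ come before it, and they contain every $w$.

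Take a new leaf $\ell$. For each permutation $z_1\cdots z_q$, form the tree with non-leaf vertices $v_1,\dots,v_q$, where $L(v_i)=\{\ell,z_1,\dots,z_i\}$. By Theorem 2.3, it suffices to show that the shortest schemes for these trees and the shortest common supersequences of the permutations have equal length.

Given a supersequence, make $\ell$ the largest leaf, let $W_\ell$ be the supersequence, and leave the other words empty. This scheme reduces all the trees.

Given a scheme, replace the first letter of each non-empty $W_y$ with $y\ne\ell$ by $y$. Then concatenate the words in increasing order of $y$. We show that the result contains each permutation $z_1\cdots z_q$.

Put $y_0=\ell$ and $y_i=\max(v_i)$. The smaller of $y_{i-1}$ and $z_i$ has home $v_i$ and is assigned a position $o_i$ in $W_{y_i}$. The $y_i$ are non-decreasing, so by (R2) the positions $o_1,\dots,o_q$ are increasing in the concatenation.

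- If $z_i<y_{i-1}$, then $o_i$ holds $z_i$. It was not overwritten, because either $y_i=\ell$ or an earlier $o_j$ lies in the same word.
- If $z_i>y_{i-1}$, use the first position of $W_{z_i}$ instead of $o_i$. That position now holds $z_i$, and all earlier $o_j$ lie in earlier words.

The chosen positions are increasing and spell $z_1\cdots z_q$. ∎

**Theorem 5.3.** *Unless ETH fails, Tree-child hybridization cannot be solved in $2^{o(k\log k)}\cdot\mathrm{poly}(n,m)$ time, even for binary trees with $n=O(k)$.*

*Proof.* Lemmas 5.1 and 5.2 turn an instance of $\kappa\times\kappa$ Clique, in polynomial time, into an equivalent instance with $k=L=\Theta(\kappa)$ and $n=O(\kappa)$. Such an algorithm would thus solve $\kappa\times\kappa$ Clique in $2^{o(\kappa\log\kappa)}$ time, contradicting [8]. ∎

## 6 Discussion

Theorems 3.14 and 5.3 show that, under ETH, the optimal dependence on $k$ for Tree-child hybridization is $2^{\Theta(k\log k)}$, for binary and non-binary trees alike. By Theorem 4.3, it drops to $2^{O(k)}$ for binary trees when $m=O(k/\log k)$. The algorithms have not been implemented, and we have not tried to optimize their constants.

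Two questions remain. Our bound for non-binary trees has exponent $4k$, where the bound of [11] for binary trees has exponent $k$. Can this gap be closed? Also, Algorithm 2 relies on each vertex having two children. Is there a single-exponential algorithm for every fixed number of non-binary trees?
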